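\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbV}{{\mathbb V}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Pic}{\mathit{Pic}}

\begin{document}

\title[The monodromy of intersections of theta divisors]{On the monodromy of intersections of theta divisors: $W(E_6)$ and its higher-dimensional analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the monodromy of the intersections of two translates of the theta divisor on a principally polarized complex abelian variety. For every abelian fourfold with a smooth theta divisor, the monodromy group of the even part of the variable cohomology is the full Weyl group $W(E_6)$. If the theta divisor has isolated singularities, this remains true precisely when it is $\bbQ$-factorial. For every smooth theta divisor in higher dimension the monodromy is arithmetic, and in even dimension the group that replaces $W(E_6)$ is again generated by the reflections in all roots of a lattice.
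\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex principally polarized abelian variety (ppav) of dimension $g\geq 4$, with a symmetric theta divisor $\Theta$ that has at most isolated singularities. The fibres of the addition morphism $f:\Theta\times\Theta\to X$ are the intersections
\[
 Y_x \;=\; \Theta\cap\Theta_x, \qquad \Theta_x=\Theta+x .
\]
Over a Zariski-open dense subset $U\subset X$ they are smooth of dimension $n=g-2$, and the involution $\sigma(y)=x-y$ acts freely on them, with quotient $Y_x^+$. The orthocomplement of $H^n(X,\bbQ)$ in $H^n(Y_x,\bbQ)$ splits into two eigenspaces $V_\pm$ for~$\sigma$, which are the stalks of variations of Hodge structures $\bbV_\pm$ on $U$. We write $G$ for the monodromy group of $\bbV_+$. For even $g$ it acts on the lattice
\[
 L \;=\; V_+\cap \bigl(H^n(Y_x^+,\bbZ)/\mathit{Torsion}\bigr),
\]
which carries the intersection form of $Y_x^+$.

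\medskip

For $g=4$, Kr\"amer~\cite{K1} proved that $L\cong E_6(-1)$, that $G\subseteq W(E_6)$, and that for a {\em general} ppav this subgroup has index {\em at most two}. The problem originates in a conjecture of Weissauer, see also~\cite{KW1}, and is related to the $27$ lines that appear in the work of Donagi~\cite{Do} and Izadi~\cite{Iz} on the Prym map. The proof in~\cite{K1} degenerates $X$ to a Jacobian. It leaves the index open and does not apply to a given ppav. We settle both points in section~\ref{sec:vanishing}.

\begin{thm}\label{thm:smooth}
For every ppav of dimension $g=4$ with a smooth theta divisor we have $G=W(E_6)$.
\end{thm}

Some hypothesis is needed, since for Jacobians the group is smaller. The exact obstruction is the {\em defect} $d$ of the theta divisor, the rank of the group of its Weil divisors modulo Cartier divisors. In section~\ref{sec:singular} we prove

\begin{thm}\label{thm:singular}
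Let $X$ be a ppav of dimension $g=4$ whose theta divisor has at most isolated singularities. Then $G$ is the Weyl group of an irreducible (or empty) root subsystem of $E_6$ of rank $6-d$. In particular, $G=W(E_6)$ if and only if $\Theta$ is $\bbQ$-factorial.
\end{thm}

For Jacobians this uses the Galois group of the difference morphism of a curve of even genus. By~\cite[th.~1.4]{K1} that group is alternating or symmetric for a general curve. We show in section~\ref{sec:difference} that it is symmetric for every non-hyperelliptic curve.

\medskip

Theorem~\ref{thm:smooth} is the first case of a statement in all dimensions. For even $g$, call a vector of $L$ a {\em root} if it has square $2(-1)^{n/2}$, and let $W(L)$ be the group generated by the reflections in all roots. Sections~\ref{sec:fibre} and~\ref{sec:lattices} are devoted to

\begin{thm}\label{thm:higher}
Let $X$ be any ppav of dimension $g\geq 5$ with a smooth theta divisor.
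\begin{enumerate}
\item[\em (a)] The monodromy group of $\bbV_+\oplus\bbV_-$ is an arithmetic subgroup of $O(V_+)\times O(V_-)$ if $g$ is even, and of $\Sp(V_+)\times\Sp(V_-)$ if $g$ is odd.
\item[\em (b)] If $g$ is even, then $G=W(L)$. This is the group of all isometries of real spinor norm one that act trivially on $L^*/L$.
\end{enumerate}
\end{thm}

Here the spinor norm is normalized to be one on reflections in roots. Theorems~\ref{thm:smooth} and~\ref{thm:higher} are proved by Picard--Lefschetz theory. For the latter we follow Beauville's treatment of hypersurfaces~\cite{Be2}, which rests on theorems of Ebeling~\cite{Eb} and Janssen~\cite{Ja}. The main difficulty is that on a special ppav several branches of the discriminant of $f$ might coincide, so that only products of reflections would occur as local monodromies. We exclude this in section~\ref{sec:gauss} by showing that the general fibre of the Gauss map is a symmetric Sidon set in the sense of~\cite{FFK}.

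\begin{thm}\label{thm:sidon}
Let $\Theta$ be smooth. If four points in a general fibre of its Gauss map satisfy $y_1+y_2=y_3+y_4\neq 0$, then $\{y_1,y_2\}=\{y_3,y_4\}$.
\end{thm}

The idea is as follows. Differentiating a linear relation between the points gives the same relation between the inverses of their second fundamental forms. For a principal polarization the relation also holds between the forms themselves, and for four points these two conditions are incompatible.

\medskip

We do not compute the index in theorem~\ref{thm:higher}(a), and we treat neither $\bbV_-$ for $g=4$ nor singular theta divisors for $g\geq 5$.

\section{The Gauss map}\label{sec:gauss}

Until the end of section~\ref{sec:lattices} we assume that $\Theta$ is smooth. Let $\bbP$ be the space of lines in $\Omega=H^0(X,\Omega^1_X)$, and let $\calT$ be the bundle on $\bbP$ with fibre $\ker\xi\subset T_0X$ over $\xi$. The Gauss map $\gamma:\Theta\to\bbP$ is given by the {\em complete} linear system $|\calO_\Theta(\Theta)|$. It is finite and flat, and $\gamma^*\calT$ is the tangent bundle of $\Theta$. The tangent bundle of $\bbP$ is $\calT^\vee(1)$, and the differential of $\gamma$ is the second fundamental form
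\[
 B\;\in\; H^0\bigl(\Theta,\gamma^*(S^2\calT^\vee\otimes\calO(1))\bigr).
\]
Let $\pi:W\to\bbP$ be the normalization of $\bbP$ in a Galois closure of $\gamma$, with Galois group~$\Gamma$. This group acts transitively on the set $F$ of morphisms $y:W\to\Theta$ with $\gamma\circ y=\pi$, and each $y\in F$ identifies $\Theta$ with the quotient of $W$ by the stabilizer $\Gamma_y$. We add elements of $F$ as morphisms to $X$.

Put $B_y=y^*B$. Then $F=-F$ and $B_{-y}=-B_y$. Where $\pi$ is \'etale, we identify the tangent spaces of $W$ and $\bbP$. There $dy=B_y^{-1}$, and hence
\begin{equation}\label{eq:sum}
 B_y+B_z\;=\;B_y\circ d(y+z)\circ B_z \qquad\textnormal{for } y,z\in F.
\end{equation}
Tangencies between translates of $\Theta$ were studied by Mumford~\cite{Mu} and by Ciliberto and van der Geer~\cite{CG}. We need a statement of this kind for ppav's that may not be simple.

\begin{lem}\label{lem:divisor}
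If $y,z\in F$ and $z\neq -y$, then the image of $y+z:W\to X$ is a divisor. Equivalently, $\det(B_y+B_z)$ is not identically zero.
\end{lem}

{\em Proof.} Suppose that the image $D$ of $x=y+z$ has dimension $g-1-k$ with $k>0$. Choose a very general $w\in W$. Then $\xi=\pi(w)$ vanishes on $T_{x(w)}D$. Since there are only countably many abelian subvarieties, $\xi$ does not vanish on the tangent space of any non-zero one, and every torsion translate of an abelian subvariety that contains $x(w)$ contains $D$.

Let $S$ be a resolution of the component through $w$ of the fibre of $x$, and let $A$ be the abelian subvariety generated by $y(S)-y(S)$. The variety $y(S)\subset\Theta$ has dimension $k$, and by the choice of $\xi$ it is not a coset of $A$. So $\dim A\geq k+1$.

We have $y^*\calO(\Theta)\cong\pi^*\calO(1)\cong z^*\calO(\Theta)$, and $z=x(w)-y$ on $S$. Therefore $\calO(\Theta_{x(w)}-\Theta)$ becomes trivial on $S$. As $\Pic^0(A)\to\Pic^0(S)$ has finite kernel, $x(w)$ lies in a torsion translate of the complementary abelian subvariety $A^\perp$. This translate contains $D$ and has dimension at most $g-1-k$, so it equals $D$. Thus $\xi$ vanishes on the tangent space of $A^\perp$, whence $A^\perp=0$. Now $x$ is constant and $\Theta=x-\Theta$. This forces $x=0$, a contradiction. \qed

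\begin{lem}\label{lem:relations}
If $\sum_{y\in F}n_y\,y=0$ with $n_y\in\bbZ$, then $\sum_{y\in F}n_yB_y=0$.
\end{lem}

{\em Proof.} Pull back to $\Theta$ and to $W$ the exact sequence
\[
 0\longrightarrow\Omega\otimes\calO\longrightarrow S^2\Omega\otimes\calO(1)\longrightarrow S^2\calT^\vee\otimes\calO(1)\longrightarrow 0
\]
on $\bbP$, and denote the boundary maps by $\partial$. The class $\partial B\in\Omega\otimes H^1(\Theta,\calO)$ is the restriction of a class $b\in\Omega\otimes H^1(X,\calO)$, so $\partial B_y=y^*b$. Pull-back on $H^1(X,\calO)$ is additive in the morphism. Hence $\partial(\sum n_yB_y)=0$, which means that $\sum n_yB_y$ lies in the image $I$ of $S^2\Omega\otimes H^0(W,\pi^*\calO(1))$.

The Gauss linear system is complete, so for every $y\in F$
\[
 H^0(W,\pi^*\calO(1))^{\Gamma_y}\;=\;H^0(\Theta,\calO_\Theta(\Theta))\;=\;H^0(\bbP,\calO(1)).
\]
Taking invariants under a finite group is exact, so $I^{\Gamma_y}=I^\Gamma$. As $(n_y)$ runs through all relations, the sums $\sum n_yB_y$ span a representation $I'\subseteq I$ which is a subquotient of $\bbC[F]$. By Frobenius reciprocity each irreducible summand of $I'$ contains a non-zero vector fixed by $\Gamma_y$, and is therefore trivial. Thus $\sum n_yB_y$ equals its average over $\Gamma$. This average is a multiple of $\sum_{y\in F}B_y$, which vanishes because $B_{-y}=-B_y$. \qed

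\medskip

{\em Proof of theorem~\ref{thm:sidon}.} Since $F=-F$ is finite, it suffices to exclude a relation $y_1+y_2+y_3+y_4=0$ in which no two of the $y_i\in F$ are opposite. Given such a relation, put $B_i=B_{y_i}$ and $J_i=\det B_i$. Lemma~\ref{lem:relations} and equation~\eqref{eq:sum} give
\[
 B_1\circ d(y_1+y_2)\circ B_2\;=\;B_1+B_2\;=\;-B_3-B_4\;=\;B_3\circ d(y_1+y_2)\circ B_4 .
\]
By lemma~\ref{lem:divisor} we obtain $J_1J_2=J_3J_4$. Likewise $J_1J_3=J_2J_4$ and $J_1J_4=J_2J_3$, so the four sections $J_i$ agree up to sign.

The divisor of $J_i$ is the pull-back under $y_i$ of the ramification divisor of $\gamma$. As $\gamma\circ y_i=\pi$, the four Galois covers $y_i:W\to\Theta$ therefore have the same ramification index along each prime divisor of $W$. The inertia group in $\Gamma$ of such a divisor is cyclic, so its intersection with $\Gamma_{y_i}$ is independent of $i$. Let $\Gamma'$ be generated by all these intersections, and put $\Theta'=W/\Gamma'$. Each $y_i$ descends to a finite morphism $\Theta'\to\Theta$, which is \'etale by purity of the branch locus.

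By the Lefschetz theorem $\pi_1(\Theta)=\pi_1(X)$. So $y_1$ identifies $\Theta'$ with the preimage of $\Theta$ under an isogeny $X'\to X$, and $X'$ is the Albanese variety of $\Theta'$. All four $y_i$ then extend to affine maps $X'\to X$. Hence $dy_i=t_i\circ dy_1$ with constant endomorphisms $t_i$ of $T_0X$. These preserve a general hyperplane, so they are non-zero scalars. Now $\sum dy_i=0$ and $\sum B_i=0$ say that $\sum t_i=\sum t_i^{-1}=0$. Thus the polynomial $\prod(s-t_i)$ is even, and $t_j=-t_1$ for some $j$. But then $d(y_1+y_j)=0$, contrary to lemma~\ref{lem:divisor}. \qed

\section{Vanishing cycles}\label{sec:vanishing}

The critical locus of $f$ is $Z=\Theta\times_\bbP\Theta$. Put $D=f(Z)$ and $U=X\setminus D$.

\begin{prop}\label{prop:discriminant}
The set $D$ is a divisor. For $x$ in a smooth Zariski-open dense subset $D^\circ\subset D$, the singular locus of $Y_x$ consists of either
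\begin{enumerate}
\item[\em (a)] one node fixed by $\sigma$, or
\item[\em (b)] two nodes interchanged by $\sigma$,
\end{enumerate}
and the preimage of a small disc transverse to $D$ at $x$ is smooth.
\end{prop}

{\em Proof.} Since $Z$ is finite and flat over $\bbP$, its components are the images of the maps $(y,z):W\to\Theta\times\Theta$ with $y,z\in F$. By lemma~\ref{lem:divisor} each of them is mapped onto a divisor, except for the antidiagonal. The latter goes to the origin, which lies in the image of the diagonal because $\Theta$ contains two-torsion points.

Let $x$ be general in a component of $D$. Every critical point $(y,z)$ over $x$ is then general in a component of $Z$, and $\gamma(y)=\gamma(z)$ is the conormal line of $D$ at $x$. This gives the last assertion. It also shows that all such $y,z$ lie in one general fibre of~$\gamma$, so the unordered pair $\{y,z\}$ is unique by theorem~\ref{thm:sidon}. The Hessian of the singularity is the sum of the second fundamental forms at $y$ and $z$, which is non-degenerate by lemma~\ref{lem:divisor}. \qed

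\medskip

Fix a smooth fibre $Y$. By the Lefschetz theorem $H^n(Y,\bbZ)\cong H_n(Y,\bbZ)$ is torsion-free, and
\[
 M\;=\;\ker\bigl(H_n(Y,\bbZ)\to H_n(X,\bbZ)\bigr)
\]
is a lattice in $V_+\oplus V_-$. Let $\Pi$ be the monodromy group of $M$, and $N\subseteq\Pi$ the normal subgroup generated by the meridians of $D$. Then $\Pi/N$ is a quotient of $\pi_1(X)$. A vanishing cycle $\delta$ defines the transformation $T_\delta(v)=v+\eta\langle v,\delta\rangle\delta$, where the sign $\eta$ depends only on $n$.

In case (a) a meridian acts by $T_\delta$. Here $\sigma$ is the antipodal map of the vanishing sphere, so $\sigma\delta=(-1)^{g-1}\delta$. For even $g$ these meridians therefore act trivially on $V_+$.

In case (b) a meridian acts by $T_\delta T_{\sigma\delta}$, with $\langle\delta,\sigma\delta\rangle=0$. Let $\Delta\subset M$ be the set of all vanishing cycles of this second kind, with both orientations, and put
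\[
 \delta_\pm=\delta\pm\sigma\delta,\qquad \Delta_\pm=\{\delta_\pm\mid\delta\in\Delta\},\qquad (v,w)=\tfrac12\langle v,w\rangle .
\]
The form $(\cdot,\cdot)$ is integral on $(1\pm\sigma)M$, and $(\delta_\pm,\delta_\pm)=\langle\delta,\delta\rangle$. On $V_\pm$ we have
\begin{equation}\label{eq:PL}
 T_\delta T_{\sigma\delta}(v)\;=\;v+\eta\,(v,\delta_\pm)\,\delta_\pm .
\end{equation}
For even $g$ this is the reflection in $\delta_\pm$.

\begin{prop}\label{prop:generation}
The vanishing cycles of both kinds together generate $M$.
\end{prop}

{\em Proof.} Blow up the origin in $X$, with exceptional divisor $E$, and the fibre $f^{-1}(0)\cong\Theta$ in $\Theta\times\Theta$. Then $f$ lifts to a proper morphism $\tilde f$ of smooth varieties. Its fibre over $[v]\in E$ is the member $\{y\in\Theta\mid v\in T_y\Theta\}$ of the Gauss linear system. A general line $\ell\subset E$ is transverse to $\tilde f$ and gives a pencil with smooth base locus $A$. Its preimage $\tilde\Theta$ is the blowup of $\Theta$ along $A$.

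This need not be a Lefschetz pencil, but the classical argument~\cite{La} still applies. Let $Y$ and $Y_\infty$ be two smooth members. With integral coefficients we have the exact sequence
\[
 H_{n+1}(\tilde\Theta)\longrightarrow H_{n-1}(Y_\infty)\longrightarrow H_n(\tilde\Theta\setminus Y_\infty)\longrightarrow H_n(\tilde\Theta).
\]
The first map is onto, because $H_{n-1}(A)\to H_{n-1}(Y_\infty)$ is onto and $A\times\ell\subset\tilde\Theta$. So the last map is injective. Under $H_n(\tilde\Theta)\cong H_n(\Theta)\oplus H_{n-2}(A)$, a class from $Y$ goes to its image in $\Theta$ and its intersection with $A$. The first determines the second, since $H_{n-2}(A)\cong H_{n-2}(\Theta)$. As $H_n(\Theta)\cong H_n(X)$, we conclude that
\[
 M\;=\;\ker\bigl(H_n(Y)\to H_n(\tilde f^{-1}(K))\bigr)
\]
for any closed disc $K\subset\ell\setminus\{\infty\}$ whose interior contains the base point and all critical values.

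Now translate $K$ by a small general vector in a chart of the blowup of $X$. By transversality and Ehresmann's theorem the displayed equality persists. The new disc lies in $X\setminus\{0\}$ and meets $D$ transversally in points of $D^\circ$. Over it we have a Lefschetz fibration, so the kernel is generated by vanishing cycles. \qed

\begin{cor}\label{cor:generation}
For even $g$ the lattice $L$ is generated by the roots in $\Delta_+$, and $G$ acts trivially on $L^*/L$.
\end{cor}

{\em Proof.} Put $H=H^n(Y,\bbZ)$. As in~\cite[prop.~4.1]{K1}, consider the spectral sequence $H^p(\langle\sigma\rangle,H^q(Y,\bbZ))\Rightarrow H^{p+q}(Y^+,\bbZ)$. For $q<n$ the involution acts by $(-1)^q$ on the free group $H^q(Y,\bbZ)$, so the terms with $q<n$ and $p+q$ odd vanish. Hence pull-back identifies the unimodular lattice $H^n(Y^+,\bbZ)/\mathit{Torsion}$ with the invariants $H^\sigma$, equipped with the form $(\cdot,\cdot)$. The monodromy is trivial on the orthocomplement of $L$ in this unimodular lattice, and therefore on $L^*/L$.

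Let $v\in L$. Since $H$ is unimodular and $H^\sigma$ is primitive, there is an $m\in H$ with $\langle m,\cdot\rangle=(v,\cdot)$ on $H^\sigma$. Then $v=(1+\sigma)m$, and $m\in M$ because $H^n(X,\bbZ)\subset H^\sigma$. Thus $L=(1+\sigma)M$. Now apply proposition~\ref{prop:generation}, noting that $1+\sigma$ kills the vanishing cycles of the first kind. \qed

\medskip

{\em Proof of theorem~\ref{thm:smooth}.} By~\cite[prop.~5.1 and~7.1]{K1} we have $L\cong E_6(-1)$ and $G\subseteq W(E_6)$. The set $\Delta_+$ is stable under $G$, and by~\eqref{eq:PL} the reflections in its members lie in $G$. So $\Delta_+$ is a simply laced root system. By corollary~\ref{cor:generation} its root lattice is $E_6$, hence it is the root system $E_6$ and $G=W(E_6)$. \qed

\medskip

Proposition~\ref{prop:discriminant} also shows that the monodromy does not drop on special ppav's.

\begin{cor}\label{cor:constant}
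Up to parallel transport, the data $(M,\sigma,\Delta,N,\Pi)$ are the same for all ppav's of dimension $g$ with a smooth theta divisor.
\end{cor}

{\em Proof.} After adding a level structure, these ppav's form a projective family over an irreducible variety. Consider the pairs $(X,C)$, where $C\subset X$ is a smooth linear section of dimension one such that $f^{-1}(C)\to C$ is a Lefschetz fibration with at most one $\sigma$-orbit of nodes in each fibre. They form a Zariski-open subset of a Grassmann bundle, which is therefore connected. On this subset the monodromy group over $C$ and the vanishing cycles of either kind are locally constant.

For {\em every} $X$ a general $C$ gives such a pair by proposition~\ref{prop:discriminant}. Moreover $C$ meets all components of $D$, and $\pi_1(C\cap U)\to\pi_1(U)$ is onto by the Lefschetz theorem for open varieties~\cite[II.5.1]{GM}. So the data for $C$ are those for $X$. \qed

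\section{A degenerate fibre}\label{sec:fibre}

To go further we need a fibre with a sufficiently bad singularity away from the fixed points of $\sigma$. We construct it from the function $\kappa(u)=1/(u^2-1)$.

\begin{lem}\label{lem:kappa}
Let $\beta_0=0$, and let $\beta_1,\beta_2$ be the roots of $\beta^2+\sqrt{-3}\,\beta-4$. The values $\kappa(\beta_j)$ are distinct, and there are non-zero $a_0,a_1,a_2$ with sum zero such that $\sum_ja_j\kappa(u+\beta_j)$ has a zero of order exactly three at $u=0$. If $\beta_1$ is replaced by $-\beta_1$, the zero becomes simple.
\end{lem}

{\em Proof.} For $j=1,2$ we have $\beta_j^3-\beta_j=-4\sqrt{-3}$, so $\kappa(\beta_j)=-\beta_j/(4\sqrt{-3})$. These two values are distinct, differ from $\kappa(0)=-1$, and have sum $1/4$. From $\kappa'=-2u\kappa^2$ and $\kappa''=8\kappa^3+6\kappa^2$ we get
\[
 \frac{\kappa'-\kappa'(0)}{\kappa-\kappa(0)}=\frac{-2}{u^3-u},\qquad
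 \frac{\kappa''-\kappa''(0)}{\kappa-\kappa(0)}=8\kappa^2-2\kappa+2 .
\]
Each of these functions takes the same value at $\beta_1$ and $\beta_2$. So the three points $(\kappa,\kappa',\kappa'')(\beta_j)$ are collinear, and we let $(a_j)$ be the affine relation between them. The resulting function is non-zero, since its six poles are distinct. Its numerator has degree at most three because $\sum a_j=0$, so the order of the zero is exactly three. The last claim holds because $\kappa$ is even and $\kappa'(\beta_1)\neq0$. \qed

\medskip

Below $U_{12}$ denotes the singularity $v_1^3+v_2^3+v_3^4$, suspended to dimension $n$.

\begin{prop}\label{prop:U12}
For $g\geq5$, each of the sets $\Delta_\pm$ contains two elements with product one. For $g\geq6$, there are maps from the Milnor lattice of $U_{12}$ to $(1\pm\sigma)M$ which preserve the forms and send all vanishing cycles into $\Delta_\pm$.
\end{prop}

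{\em Proof.} By corollary~\ref{cor:constant} it suffices to find one ppav with these properties. Put $r=2$ if $g=5$ and $r=4$ if $g\geq6$. For $1\leq i\leq n$, let $(\beta_{i0},\beta_{i1},\beta_{i2})$ be $(0,\beta_1,\beta_2)$ if $i\leq r$ and $(0,-\beta_1,\beta_2)$ if $i>r$. Let $\vartheta$ be the odd theta function of a fixed elliptic curve. For $(s,u)\in\bbC^2\times\bbC^n$ consider
\[
 \sum_{m\in\bbZ^2}e^{2\pi i\,(t(m_1^2+m_1m_2+m_2^2-m_1-m_2)+m\cdot s)}\prod_{k=1}^n\vartheta\bigl(\varepsilon(u_k+m_1\beta_{k1}+m_2\beta_{k2})\bigr).
\]
For $\varepsilon\neq0$ and $\mathrm{Im}\,t\gg0$ this defines a theta divisor in the coordinates $(s,\varepsilon u)$. The first diagonal block of the period matrix is $tQ$ with $Q=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The coefficient of $t$ vanishes for $m=(0,0),(1,0),(0,1)$ and is positive otherwise. Divide by $(\varepsilon\vartheta'(0))^n$, and let first $\mathrm{Im}\,t\to\infty$ and then $\varepsilon\to0$. The series converges locally uniformly to
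\[
 P(z,u)\;=\;\sum_{j=0}^2z_j\prod_{i=1}^n(u_i+\beta_{ij}),\qquad z=(1,e^{2\pi is_1},e^{2\pi is_2}).
\]

We intersect the translates $P(z,u-\mathbf 1)=0$ and $P(cz,u+\mathbf 1)=0$, where $\mathbf 1=(1,\dots,1)$ and $c=(1,c_1,c_2)$. Their equations are $\sum Z_j=0$ and $\sum Z_j\rho_j=0$ with
\[
 Z_j=z_j\prod_i(u_i+\beta_{ij}-1),\qquad \rho_j=c_j\prod_i\frac{u_i+\beta_{ij}+1}{u_i+\beta_{ij}-1}.
\]
Choose $c$ so that the three $\rho_j$ agree at $u=0$. Put $\lambda_j=\log(\rho_j/\rho_j(0))$, so that $\partial\lambda_j/\partial u_i=-2\kappa(u_i+\beta_{ij})$. By lemma~\ref{lem:kappa} there are local coordinates $v_i=v_i(u_i)$ in which
\[
 \chi:=\lambda_1-\lambda_0=\sum_iv_i,\qquad
 \psi:=\sum_ja_j\lambda_j=\sum_{i\leq r}(\alpha v_i^4+\cdots)+\sum_{i>r}(\alpha' v_i^2+\cdots)
\]
with $\alpha\alpha'\neq0$. Parametrize the first translate by $u$ and $(Z_0:Z_1:Z_2)=(a_0-w:a_1+w:a_2)$. Near $(w,u)=0$ the second equation becomes
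\[
 w(e^\chi-1)+a_1(e^\chi-1)+a_2\bigl(e^{(\psi-a_1\chi)/a_2}-1\bigr)\;=\;0.
\]
The last two terms add up to a unit times $\psi$ plus a multiple of $\chi^2$. So after dividing by a unit and changing the coordinate $w$, the equation is $w\chi+\psi=0$. This is a suspension of $\psi|_{\chi=0}$, which is semi-quasihomogeneous with principal part
\[
 \alpha\bigl(v_1^4+\cdots+v_{r-1}^4+(v_1+\cdots+v_{r-1})^4\bigr)+\alpha'\sum_{i>r}v_i^2 .
\]
Indeed the critical point of this polynomial is isolated, because a sum of two or four cube roots of unity is never zero. For $r=2$ we have an $A_3$ singularity. For $r=4$ we have a $\mu$-constant deformation of a suspension of $v_1^4+v_2^4+v_3^4$, which deforms to~$U_{12}$.

Fix a Milnor ball, and return to a theta function close to the limit. The involution exchanging the two translates has the form $s\mapsto t(2,2)-s+O(1)$. Since $(2,2)\notin Q\bbZ^2$, for large $\mathrm{Im}\,t$ the ball embeds in the ppav and is disjoint from its image under $\sigma$. Perturb the period matrix so that $\Theta$ is smooth. Then perturb the translation so that the disc obtained by varying $c_1$ meets $D$ transversally in $D^\circ$. Since $Z_1\rho_1\neq0$, we can solve the second equation for $c_1$. This gives a function on the ball which is a Morsification of our singularity. Its vanishing cycles belong to $\Delta$, and any two of them satisfy $\langle\delta,\sigma\delta'\rangle=0$. Hence $(\delta_\pm,\delta'_\pm)=\langle\delta,\delta'\rangle$, as required. \qed

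\section{Vanishing lattices}\label{sec:lattices}

Let $\Lambda$ be a lattice with a symmetric or alternating form. Let $\Sigma$ be a generating set, consisting of roots in the symmetric case, and let $\Gamma_\Sigma$ be generated by the $T_\delta$ with $\delta\in\Sigma$. The pair $(\Lambda,\Sigma)$ is a {\em vanishing lattice} if $\Sigma$ is a single $\Gamma_\Sigma$-orbit and contains two elements with product one. For non-degenerate forms we use the following results, see also~\cite{Be2}.

\smallskip
\begin{itemize}
\item[(J)] In the alternating case $\Gamma_\Sigma$ has finite index in $\Sp(\Lambda)$~\cite[th.~2.5]{Ja}.
\item[(E)] In the symmetric case, suppose that $(\Lambda,\Sigma)$ contains the vanishing lattice of $U_{12}$. Then $\Lambda$ contains two orthogonal hyperbolic planes, $\Sigma$ is the set of all roots $v$ with $(v,\Lambda)=\bbZ$, and $\Gamma_\Sigma$ is the group $O^\#(\Lambda)$ of isometries of real spinor norm one that act trivially on $\Lambda^*/\Lambda$~\cite[ch.~5]{Eb}.
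\end{itemize}
\smallskip

The orbit condition needs some care, since our base $X$ is not simply connected.

\begin{lem}\label{lem:orbit}
The group $N$ acts transitively on $\Delta_+/\{\pm1\}$ and on $\Delta_-/\{\pm1\}$.
\end{lem}

{\em Proof.} By corollary~\ref{cor:constant} we may take $X$ general. Then $\Gamma$ is the Weyl group of type $D_{g!/2}$, acting on $F$ by signed permutations~\cite[th.~9(3)]{K2}. So $Z$ has exactly one component besides the diagonal and the antidiagonal. By proposition~\ref{prop:discriminant} it has degree two over its image $D_1$. As $D_1^\circ=D_1\cap D^\circ$ is connected, $\Pi$ acts transitively on the sets $\{\pm\delta,\pm\sigma\delta\}$ with $\delta\in\Delta$. Loops in a punctured tubular neighbourhood of $D_1^\circ$ preserve one such set. It therefore suffices to show that $\pi_1(D_1^\circ)\to\pi_1(X)$ is onto.

The class of $D_1$ is computed as in~\cite{Mu}. The scheme $Z$ is generically reduced and is the preimage of the diagonal of $\bbP\times\bbP$. With $\theta=[\Theta]$ and $*$ the Pontryagin product, this gives
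\[
 f_*[Z]\;=\sum_{a+b=g-1}\theta^{a+1}*\theta^{b+1}\;=\sum_{a+b=g-1}(a+1)!\,(b+1)!\binom{g-1}{a}\,\theta\;=\;\frac{(g+2)!}{6}\,\theta .
\]
The diagonal contributes $4^{g-1}\theta$. Hence $2[D_1]=e\theta$ with $e=(g+2)!/6-4^{g-1}>0$.

The image of $\pi_1(D_1^\circ)$ depends only on the ppav and is locally constant over an open dense part of the moduli stack. So it is invariant under $\Sp_{2g}(\bbZ)$. If it is a proper subgroup, it therefore lies in $p\,\pi_1(X)$ for a prime $p$. Then $D_1$ is the birational image of a divisor under multiplication by $p$, and so $p^{2g-2}$ divides $e$. For $p=2$ this is impossible, since $2^{g+1}$ does not divide $(g+2)!/6$. An odd prime $p\leq g+2$ divides $(g+2)!/6$ and hence not $e$. Finally, for $p>g+2$ we have $p^{2g-2}>(g+2)!>e$. \qed

\begin{prop}\label{prop:lattice}
For $g\geq5$ the pairs $(\bbZ\Delta_\pm,\Delta_\pm)$ are vanishing lattices, and they span $V_\pm$.
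\end{prop}

{\em Proof.} For a general ppav the local systems $\bbV_\pm$ are irreducible by~\cite[prop.~8.4]{K1}, which rests on~\cite{KW3}. So the non-zero invariant subspace spanned by $\Delta_\pm$ is $V_\pm$.

Join two elements of $\Delta_\pm$ by an edge if their product is $\pm1$. The group $N$ acts on this graph. Let $\Sigma$ be the connected component that contains the following elements from proposition~\ref{prop:U12}: for odd $g$ a pair with product one, and for even $g$ the standard distinguished basis of $U_{12}$, whose diagram is connected with simple edges. Any element of $N$ that fixes a member of $\Sigma$ up to sign preserves $\Sigma$. In particular $\Sigma$ is stable under $\Gamma_\Sigma$. It is a single orbit, because adjacent elements and their negatives are conjugate.

We claim that every rational linear form on $V_\pm$ vanishes on some member of $\Sigma$. For odd $g$, the chosen pair generates an action of $\mathit{Sl}_2(\bbZ)$, so $\Sigma$ contains all primitive vectors in its span and the claim follows. For even $g$, view the two hyperbolic planes in the lattice of $U_{12}$ as the integral $2\times2$ matrices, with the determinant as quadratic form. By the elementary divisor theorem we may assume that the linear form involves only the diagonal entries. It then vanishes on a hyperbolic plane, and the roots in this plane are vanishing cycles of $U_{12}$ by (E).

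Each meridian acts as the identity on a rational hyperplane of $V_\pm$. By the claim it preserves $\Sigma$. So $N$ preserves $\Sigma$, and $\Sigma=\Delta_\pm$ by lemma~\ref{lem:orbit}. \qed

\medskip

{\em Proof of theorem~\ref{thm:higher}.} We begin with (b). By corollary~\ref{cor:generation}, propositions~\ref{prop:U12} and~\ref{prop:lattice}, and (E), the image of $N$ in $G$ is $\Gamma_{\Delta_+}=O^\#(L)$. This equals $W(L)$, since $\Gamma_{\Delta_+}\subseteq W(L)\subseteq O^\#(L)$. The group $G$ acts trivially on $L^*/L$, so it remains to consider its spinor norm. This character is trivial on $N$ and thus defines a class in $H^1(X,\bbZ/2\bbZ)$. The class depends only on the ppav and is locally constant in families. So it is invariant under $\Sp_{2g}(\bbZ)$ and hence zero.

For (a), let $G_\pm$ be the image of $\Pi$ on $V_\pm$. By (J) and (E) it is arithmetic in $\Sp(V_\pm)$ or $O(V_\pm)$. These groups have simple Lie algebras of real rank at least two. For $g\geq6$ this follows from the presence of $U_{12}$, whose symmetric form has signature $(2,10)$ up to sign and whose alternating form has rank at least four. For $g=5$, the Euler characteristic $\chi(Y)=2\chi(Y^+)=-480$ gives $\dim V_+=332$ and $\dim V_-=100$. Furthermore $\dim V_+\neq\dim V_-$ for all $g$. Indeed, the Lefschetz number of $\sigma$ is zero, while all cohomology outside $V_+\oplus V_-$ contributes positively to it.

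Let $K_\pm=\Pi\cap G_\pm$ inside $G_+\times G_-$, so that $G_+/K_+\cong G_-/K_-$. By the normal subgroup theorem~\cite{Ma}, the groups $K_\pm$ are either both finite or both of finite index. In the first case $G_+$ and $G_-$ would have isomorphic subgroups of finite index. By superrigidity~\cite{Ma} the two Lie algebras would then be isomorphic, but their dimensions differ. So $\Pi$ has finite index in $G_+\times G_-$. \qed

\section{The difference morphism}\label{sec:difference}

For a smooth projective curve $C$, let $C_m$ be its $m$-th symmetric product.

\begin{prop}\label{prop:difference}
For every non-hyperelliptic curve $C$ of genus $g=2m\geq4$, the Galois group of $d_m:C_m\times C_m\to JC$, $(A,A')\mapsto\calO_C(A-A')$, is the full symmetric group of degree $\binom{2m}{m}$.
\end{prop}

{\em Proof.} Let $x$ be a general point of a component of the branch divisor, and let $(A,A')$ be a critical point over it. The divisors $A$ and $A'$ are disjoint, since the image of $d_{m-1}$ has codimension two. So $A+A'\leq\mathrm{div}(\omega)$ for some holomorphic form $\omega\neq0$. The variety of such triples $(A,A',[\omega])$ is finite over $\bbP^{g-1}$. Hence $\omega$ is general, and it spans the conormal line of the branch divisor at $x$.

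The zeroes $p_i$ of a general $\omega$ are simple, any $g-1$ of them impose independent conditions on canonical divisors, and their monodromy group is $\frakS_{2g-2}$~\cite[III.1]{ACGH}. They satisfy no non-trivial relation $\sum c_ip_i\sim0$. Otherwise $c_i\neq c_j$ for some $i,j$, and a transposition would make the difference $p_i-p_j$ of two general points of $C$ a torsion point. So $(A,A')$ is the only critical point over $x$.

Near this point the Jacobian determinant of $d_m$ is $\pm\det(\omega_i(p_j))$, where the $\omega_i$ form a basis of the holomorphic forms and $p_j$ runs over $A+A'$. As a function of one of the points it is a non-zero multiple of $\omega$, so it vanishes simply. Thus the local monodromy at $x$ is a transposition. Since $d_m$ is surjective on fundamental groups, its pull-back to the universal cover of $JC$ is connected. So these transpositions and their conjugates generate a transitive group, which must be the full symmetric group. \qed

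\section{Singular theta divisors}\label{sec:singular}

Now let $g=4$ and let $\Theta$ have isolated singularities. A smooth fibre $Y_x$ deforms together with the ppav, so we still have $L\cong E_6(-1)$ and $G\subseteq W(E_6)$. We use the convolution of perverse sheaves from~\cite{KW2}. Let $\delta_\Theta$ be the perverse intersection complex of $\Theta$. By~\cite[lemma~8.2]{K1}, the alternating part of $\delta_\Theta*\delta_\Theta$ is the sum of a semisimple perverse sheaf $\delta_-$ with $\delta_-|_U\cong\bbV_+[4]$ and a constant complex which is the same as in the smooth case. From here on local systems have complex coefficients.

\begin{lem}\label{lem:invariants}
The invariants $V_+^G$ have dimension $d$, and no non-trivial character of $\pi_1(X)$ occurs in $\bbV_+$.
\end{lem}

{\em Proof.} We argue as in~\cite[prop.~9.1]{K1}. For a character $\chi$ of $\pi_1(X)$, the space $H^0(U,\bbV_+\otimes\chi)=H^{-4}(X,\delta_-\otimes\chi)$ is a direct summand of
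\[
 H^{-4}(X,(\delta_\Theta*\delta_\Theta)\otimes\chi)\;=\;\bigoplus_{i+j=2}IH^i(\Theta,\chi)\otimes IH^j(\Theta,\chi).
\]
The smooth locus of $\Theta$ has the same fundamental group as $X$, so $IH^i(\Theta,\chi)=H^i(X,\chi)$ for $i\leq1$. Hence the sum vanishes for $\chi\neq1$.

Since $\Theta$ has rational singularities~\cite{EL} and $H^2(\Theta,\calO)=H^2(X,\calO)$, the quotient $IH^2(\Theta)/H^2(X)$ is spanned by Weil divisors. As $\Pic(\Theta)=\Pic(X)$, it has dimension~$d$. For $\chi=1$ the constant complexes account for $\bigoplus H^i(X)\otimes H^j(X)$. What remains are two copies of the above quotient, interchanged by the symmetry of the convolution square. So its alternating part has dimension $d$. \qed

\medskip

Suppose now that $X$ is not a Jacobian. It is indecomposable, and we use three known facts.

\smallskip
\begin{enumerate}
\item[(i)] The singularities of $\Theta$ are nodes~\cite{Be1}, \cite{GSM}, \cite{SV}. Let $k$ be their number.
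\item[(ii)] The five-dimensional space $\Gamma_{00}$ of sections of $\calO(2\Theta)$ of multiplicity at least four at the origin defines a base point free system $|2\Theta-4E|$ on the blowup of $X$ at the origin~\cite[th.~4]{Iz}.
\item[(iii)] The Tannaka group of $\delta_\Theta$ has a simple Lie algebra $\mathfrak g$, and $\delta_\Theta$ corresponds to a symplectic minuscule representation of dimension $24-2k$, see~\cite[th.~4 and its proof]{K3}. This is the standard representation of $\mathfrak{sp}_{24-2k}$ or, if $k=2$, possibly the representation $\Lambda^3\bbC^6$ of $\mathfrak{sl}_6$.
\end{enumerate}
\smallskip

Let $h$ be the morphism to $\bbP^4$ given by (ii). It will take over the role of theorem~\ref{thm:sidon}.

\begin{lem}\label{lem:finite}
The map $h$ is generically finite on every ample prime divisor $D\subset X$.
\end{lem}

{\em Proof.} Let $\tilde D=D-bE$ be the strict transform. The class $H=\Theta-2E$ is nef, and $E^4=-1$. If the claim fails, then $H^3\tilde D=0$, that is, $\Theta^3D=8b$. A general partial derivative of an equation of $D$ gives a non-zero section of $\calO_{\tilde D}(D-(b-1)E)$. Intersecting with $H^2$ and using the Hodge inequality, we get
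\[
 4b(b-1)\;\leq\;D^2\Theta^2\;\leq\;(\Theta^3D)^2/24\;=\;8b^2/3 .
\]
So $b\leq3$. On the other hand $8b=\Theta^3D\geq(\Theta^4)^{3/4}(D^4)^{1/4}\geq24$, with equality throughout only if $D$ is a translate of $\Theta$. So $\Theta$ has a triple point, contrary to (i). \qed

\begin{prop}\label{prop:local}
The local monodromy of $\bbV_+$ around a prime divisor $D\subset X$ is trivial or a reflection. It is trivial if $D$ is not ample.
\end{prop}

{\em Proof.} Take a very general $x\in D$, with conormal direction $\xi$. Singular points of $Y_x$ come from decompositions $x=y+z$ with $y,z\in\Theta$ of two sorts. In the first, $y$ or $z$ is a node $e$, and then $D=\Theta_e$ is ample. Here $Y_x$ is cut out by a smooth hypersurface with general tangent plane through a threefold node. So over a transverse disc the family has the local form $u_1^2+u_2^2+u_3^2=t^2$, which contributes trivially to the monodromy. In the second, $y$ and $z$ are smooth points with the same Gauss image, and this image is $\xi$ by generic smoothness.

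Suppose that $D$ is not ample, and let $X_0\neq0$ be the identity component of its stabilizer. Then $\xi$ is very general among the forms on $X/X_0$, so every abelian subvariety on which it vanishes lies in $X_0$. If $Y_x$ were singular, we would have $x+X_0\subseteq A+A'$ for two components $A,A'$ of the closure of $\gamma^{-1}(\xi)$. On such a component three partial derivatives of the theta function vanish. The fourth is a section of an ample bundle and vanishes only at nodes of $\Theta$. So each of $A,A'$ is a point or a curve through a node. Each lies in a coset of $X_0$, since $\xi$ restricts to zero on it.

In particular $\dim X_0\leq2$. If $A$ and $A'$ are both curves, then $x\in e+e'+X_0$ for two nodes $e,e'$, which fails for general $x\in D$. If only $A$ is a curve, then $\dim X_0=1$ and $A=e+X_0$. This leaves finitely many possibilities for $\xi$, although $\xi$ is general in a plane. Hence $Y_x$ is smooth.

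Now let $D$ be ample. Then $\xi$ is general in $\bbP$, so $\gamma$ is \'etale over $\xi$. For a decomposition of the second sort, $\xi\mapsto y+z$ is a local inverse of the Gauss map of $D$. By~\eqref{eq:sum} the corresponding singular points are nodes. A node fixed by $\sigma$ acts trivially on $V_+$, and a pair of nodes gives a reflection. So it remains to exclude
\[
 x\;=\;y_1+y_2\;=\;y_3+y_4
\]
with four distinct points $y_i\in\gamma^{-1}(\xi)$. As $2x\neq0$, we may assume that $y_1,y_2,y_3$ are distinct up to sign. Let $\theta$ now denote the theta function. Choose lifts of the points, write $d\theta(y_i)=\lambda_i\xi$, and put
\[
 s_i(u)\;=\;\lambda_i^{-2}\,\theta(u+y_i)\,\theta(u-y_i)\qquad(i=1,2,3).
\]
These even sections of $\calO(2\Theta)$ have the same leading term $-\xi(u)^2$ at the origin. So their differences lie in $\Gamma_{00}$.

They are linearly independent. Otherwise $s_3$ would vanish on $\Theta_{y_1}\cap\Theta_{-y_2}$. This translate of $Y_x$ is connected and normal, hence irreducible, so it would lie in $\Theta_{y_3}$ or in $\Theta_{-y_3}$. But the Koszul resolution of its ideal shows that it lies in no third translate of $\Theta$.

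Finally, each $s_i$ vanishes at $x$ with differential proportional to $\xi$. So two independent sections in $\Gamma_{00}$ vanish to second order on $D$ at $x$. Then $h|_D$ has rank at most two at $x$, contrary to lemma~\ref{lem:finite}. \qed

\medskip

{\em Proof of theorem~\ref{thm:singular}.} If $X=JC$ is a Jacobian, then $C$ is not hyperelliptic, and $\bbV_+$ is the permutation local system of $d_2$ by~\cite[prop.~9.1]{K1}. Proposition~\ref{prop:difference} shows that $G=\frakS_6=W(A_5)$, and lemma~\ref{lem:invariants} gives $d=1$.

Assume that $X$ is not a Jacobian. Let $V'$ be the orthocomplement of $V_+^G$. It has dimension $6-d$, and we may assume $V'\neq0$. Let $N\subseteq G$ be the normal subgroup generated by the local monodromies. By proposition~\ref{prop:local} it is the Weyl group of a root system $R\subset V'$, and $G/N$ is a quotient of $\pi_1(X)$.

By lemma~\ref{lem:invariants} and proposition~\ref{prop:local}, each irreducible summand of $V'$ has non-trivial monodromy around an ample divisor. Its intermediate extension therefore has positive Euler characteristic~\cite{FK}, and it corresponds to a non-trivial irreducible summand in the alternating square of the representation in (iii). In both cases listed there, this square is the sum of a trivial line and an irreducible representation. So $V'$ is irreducible under $G$.

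We claim that it is irreducible under $N$. If not, then $G/N$ acts on $\mathrm{End}_N(V')$ with a non-trivial character $\chi$, so that $V'\cong V'\otimes\chi$. Twisting by $\chi$ is compatible with convolution. Hence the alternating squares of $\delta_\Theta$ and $\delta_\Theta\otimes\chi$ have the same non-trivial summand. By Goursat's lemma, the Lie algebra of the Tannaka group of $\delta_\Theta\oplus(\delta_\Theta\otimes\chi)$ is then the graph of an automorphism of $\mathfrak g$. The representations in (iii) are stable under all automorphisms, so the two objects differ by a character of this Tannaka group. Characters correspond to skyscraper sheaves~\cite[prop.~10.1]{KW2}. Thus $\delta_\Theta\otimes\chi$ is a translate of $\delta_\Theta$, and by comparing supports it is $\delta_\Theta$ itself. So $\chi$ is trivial on the smooth locus of $\Theta$, hence trivial. This proves the claim.

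It follows that $R$ is irreducible and spans $V'$. An irreducible simply laced root lattice of rank at most six has no proper even overlattice: its discriminant is squarefree or equal to four, and there is no definite even unimodular lattice of such rank. So $R$ consists of all roots of $E_6$ in $V'$. The pointwise stabilizer of $V_+^G$ in $W(E_6)$ is generated by the reflections it contains, and hence equals $W(R)$. Therefore $G\subseteq W(R)=N\subseteq G$. \qed

\end{document}
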